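\documentclass[11pt,a4paper]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Definition}[theorem]{Definition}
\newtheorem{Remark}[theorem]{Remark}
\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\Seq}{\mbox{\sc Seq}}
\newcommand{\Set}{\mbox{\sc Set}}
\newcommand{\MSet}{\mbox{\sc MSet}}
\newcommand{\PSet}{\mbox{\sc PSet}}
\newcommand{\Cyc}{\mbox{\sc Cyc}}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\KL}{KL}
\newcommand{\CS}[1]{\mathcal{#1}}
\newcommand{\one}{\mathbf 1}
\newcommand{\nd}{\mathsf n}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\let\leq\leqslant
\let\geq\geqslant

\begin{document}

\title{Tuning in polynomial time: labelled and P\'olya specifications, and the hardness of powersets}
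\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A multi-parametric Boltzmann sampler must be tuned so that its output has
prescribed expected parameters. Bendkowski, Bodini and Dovgal reduced this task
to convex optimisation, assuming that a solution exists. Their complexity
analysis is rigorous for context-free specifications, up to a term depending on
the starting point, and relies on numerical evidence or on truncation for other
constructions.

We show that tuning takes deterministic polynomial time, in the bit model, for
every well-founded labelled or unlabelled specification built from unions,
products, sequences, sets, multisets and cycles, with cardinality constraints.
The algorithm decides whether a solution exists. If so, it finds a Boltzmann
distribution within relative entropy $\varepsilon$ of the tuned one, in time
polynomial in the length of the specification, the bit length of the target, and
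$\log(1/\varepsilon)$. No assumption is made on connectivity or on singularities.
For the remaining classical construction, the powerset, we prove that the problem
is $\#\mathrm P$-hard already with two parameters. We also show that two stronger
notions of accuracy are out of reach: one can require exponentially many digits,
and the other is PosSLP-hard.
\end{abstract}

\tableofcontents

\section{Introduction}
Boltzmann samplers, introduced by Duchon, Flajolet, Louchard and
Schaeffer~\cite{DFLS04}, turn a combinatorial specification into a random
generator. Flajolet, Fusy and Pivoteau~\cite{FFP07} extended them to unlabelled
structures. A sampler takes one real parameter for each kind of atom, and these
parameters determine the expected composition of the output. Choosing them to meet
a given target is the \emph{tuning problem}. The sampler also needs the values of
the generating functions at the chosen point, which are supplied by an
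\emph{oracle}.

Pivoteau, Salvy and Soria~\cite{PSS12} designed a Newton oracle which converges
inside the domain of convergence, and Pivoteau and Salvy~\cite{PS25} made much of
the singularity analysis of labelled systems effective. Etessami, Stewart and
Yannakakis~\cite{ESY12} obtained polynomial bit complexity for the evaluation of
probabilistic polynomial systems. For tuning itself, Bodini and Ponty~\cite{BP10}
gave a locally convergent method for context-free languages.

The closest work to ours is that of Bendkowski, Bodini and
Dovgal~\cite{BBD18,BBD22}, whose tuner remains in use~\cite{EM26}. Their main
theorem states that, if the tuning equations have a solution in the domain of
analyticity, then solving them amounts to minimising a convex function. They argue
for polynomial running time by counting the iterations of an interior-point
method. For context-free specifications the count is rigorous, but it contains a
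term which depends on the starting point and is not estimated. For cycles and
restricted sets the required barrier inequalities are checked numerically.
P\'olya operators are truncated, which is efficient when the singularity stays
away from~$1$. Multisets with large cardinality bounds, and powersets, are left
without a polynomial treatment.

Truncation cannot give a running time polynomial in the logarithm of the target.
Integer partitions of expected size $n$ are obtained at $1-z\sim\pi/\sqrt{6n}$, so
at least order $\sqrt n$ terms of the P\'olya series matter. In a recursive
specification, each such term is itself defined by an infinite system.

Tuning is also an instance of entropy maximisation. Singh and Vishnoi~\cite{SV14}
and Straszak and Vishnoi~\cite{SV19} solve such problems in polynomial time, for
suitable finite supports, when a counting oracle is provided. Here the support is
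infinite, the generating function has singularities, and the main task is to
construct the oracle.

In this paper we prove that tuning takes polynomial time for all the classical
constructions other than the powerset (Theorem~\ref{thm:main}). We remove the
existence hypothesis of~\cite{BBD22} by showing that it is equivalent to the
feasibility of a linear program (Theorem~\ref{thm:exist}). The main new step
concerns P\'olya operators. After normalising each class by its heaviest object,
the values at $z,z^2,z^3,\ldots$ lie on a curve which is analytic and bounded in a
half-plane. Polynomially many interpolating polynomials describe this curve, and
they can be computed and certified one after another.

One would like the same theorem with powersets included, and with accuracy measured
on the expectations or on the tuning vector. We show that each of these
strengthenings meets an obstruction. Powersets make the problem $\#\mathrm P$-hard.
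Matching the expectations can require exponentially many digits, although it takes
polynomial time once the logarithm of the second moment is counted as part of the
input. Locating the tuning vector is PosSLP-hard. Our algorithms use the ellipsoid
method, and we make no claim about their practical speed. Differential
specifications are not covered.

Section~\ref{sec:spec} fixes the model. Section~\ref{sec:tuning} states the main
theorem and settles the existence of solutions. Section~\ref{sec:convex} reduces
tuning to evaluation and treats labelled specifications, and
Section~\ref{sec:polya} treats unlabelled ones. The lower bounds are in
Section~\ref{sec:limits}.

\section{Combinatorial specifications}\label{sec:spec}

\subsection{Admissible classes}
\begin{Definition}[Specification]\label{def:spec}
A \emph{specification} over atoms $\CS Z_1,\ldots,\CS Z_d$ defines classes
$\CS C_1,\ldots,\CS C_m$. Each $\CS C_i$ is set equal to one of
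\[
\CS E,\qquad \CS Z_j,\qquad \CS C_a+\CS C_b,\qquad \CS C_a\times\CS C_b,\qquad
K_{=k}(\CS C_a),\qquad K_{\geq k}(\CS C_a),
\]
where $\CS E$ is the neutral class and $k\geq1$. In the \emph{labelled} case
$K\in\{\Set,\Cyc\}$, and $\CS E$ may carry a positive rational weight. In the
\emph{unlabelled} case $K\in\{\MSet,\Cyc\}$. The specification is assumed
\emph{well-founded}: each class has finitely many objects of each size, and
arguments of $K$ have no object of size zero. We write $L\geq m,d$ for its bit
length, with the bounds $k$ in unary.
\end{Definition}

The class to be sampled is $\CS C_1$. We discard empty classes and classes not
reachable from $\CS C_1$. Sequences, unrestricted operators, and finite or cofinite
sets of cardinalities reduce to this form using unions, products and recursion.
Context-free specifications are those in which $K$ does not occur.

An object $\omega$ is a finite derivation tree with $\nd(\omega)$ nodes. Its
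\emph{composition} $N(\omega)\in\mathbb N^d$ counts the atoms of each kind, and its
size is $|\omega|=\|N(\omega)\|_1$. In the unlabelled case, the children of an
$\MSet$ or $\Cyc$ node are taken up to permutation or rotation, and each object has
weight $w(\omega)=1$. In the labelled case we keep the children ordered. A $\Set$
or $\Cyc$ node with $j$ children then has weight $1/j!$ or $1/j$, and $w(\omega)$ is
the product of the node weights. This gives the usual exponential generating
functions.

It is convenient to split the equations into \emph{rules}. A union has two
\emph{ordinary} rules, one for each branch. Every other equation has one ordinary
rule, which for $K_{=k}$ and $K_{\geq k}$ creates $k$ children. The equation
$\CS C_i=K_{\geq k}(\CS C_a)$ also has an \emph{extra} rule, used once for each
further child. To each rule we attach a linear form in
$(\xi,c)\in\mathbb R^d\times\mathbb R^m$. An ordinary rule $r$ of $\CS C_i$ creates
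atoms $N_r$, and has
\[
\ell_r(\xi,c)=c_i-\xi\cdot N_r-\sum_{\text{children } a}c_a .
\]
The extra rule has $\ell_r(\xi,c)=-c_a$. If $\omega\in\CS C_i$ uses the rule $r$
exactly $f_r(\omega)$ times, then the sum over its nodes telescopes:
\begin{equation}\label{eq:telescope}
\sum_r f_r(\omega)\,\ell_r(\xi,c)=c_i-\xi\cdot N(\omega).
\end{equation}

\subsection{Boltzmann distributions}
As in~\cite{BBD22}, we use logarithmic parameters $\xi=\log z$. Put
\[
c_i(\xi)=\log\sum_{\omega\in\CS C_i}w(\omega)e^{\xi\cdot N(\omega)},\qquad
\Lambda=c_1 .
\]
These functions take values in $(-\infty,\infty]$. They are convex, non-decreasing,
and lower semicontinuous by Fatou's lemma. When $\Lambda(\xi)<\infty$, the
\emph{Boltzmann distribution} on $\CS C_1$ is
$\PP_\xi(\omega)=w(\omega)e^{\xi\cdot N(\omega)-\Lambda(\xi)}$. Inequalities between
vectors are coordinate-wise, and $\one=(1,\ldots,1)$. We call a quantity
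\emph{moderate} if its absolute value is at most $2^{P(n)}$, where $n$ is the length
of the input under discussion and $P$ is a fixed polynomial.

\begin{lemma}[Small trees]\label{lem:small}
One can compute a moderate integer $D\geq(L+2)^m$ such that the following hold in
every class.
\begin{enumerate}
\item Every object satisfies $\nd(\omega)\leq D(|\omega|+1)$.
\item The objects with at most $n$ nodes have total weight at most $e^{Dn}$.
\item For all $\xi$ we have
$-D(1+\|\xi\|_\infty)\leq c_i(\xi)\leq\Lambda(\xi)+D(1+\|\xi\|_\infty)$.
\end{enumerate}
Moreover, if the expected size at $\xi$ is finite in $\CS C_1$, then it is finite in
every class.
\end{lemma}

\begin{proof}
No class is repeated along a chain of nodes whose subtrees have equal size, since
pumping would contradict well-foundedness. Hence an object of size zero, which has
no $K$ node, has fewer than $2^m$ nodes. In an object of positive size, the nodes of
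positive size form at most $2|\omega|$ chains of length at most $m$. Each of them
has at most one child of size zero. This gives (a).

There are at most $(8m)^n$ plane trees with $n$ nodes and an ordinary rule at each
node. Each has weight at most $2^{Ln}$, which gives (b).

An object with the fewest nodes in its class uses no extra rule and repeats no class
along a branch. It has at most $(L+2)^m$ nodes, which gives the lower bound in (c).
Now follow a shortest dependency path from $\CS C_1$ to $\CS C_i$, and fill all
other children with such objects. This defines an injection $\CS C_i\to\CS C_1$
which adds a fixed moderate vector to the composition and a fixed moderate number to
$\log w$. The upper bound and the last assertion follow.
\end{proof}

By (a) and (b), the point $\xi_0=-2D^2\one$ satisfies
\begin{equation}\label{eq:start}
\Lambda(\xi_0)\leq\log\sum_{n\geq1}e^{Dn}e^{2D^2-2Dn}\leq2D^2 .
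\end{equation}

\subsection{Generating function equations}
Let $\Exp_k(x)=\sum_{j\geq k}x^j/j!$ and $\Log_k(x)=\sum_{j\geq k}x^j/j$, and write
$x=e^{c_a(\xi)}$. The labelled operators $\Set_{=k}$, $\Set_{\geq k}$, $\Cyc_{=k}$
and $\Cyc_{\geq k}$ applied to $\CS C_a$ give $x^k/k!$, $\Exp_k(x)$, $x^k/k$ and
$\Log_k(x)$, respectively.

The unlabelled operators also involve $p_l=e^{c_a(l\xi)}$ for $l\geq2$. Define
\[
\sum_{j\geq0}h_jv^j=\exp\Big(\sum_{l\geq2}\frac{p_lv^l}{l}\Big),\qquad
H_r=\sum_{j\geq r}h_j,\qquad
R=\sum_{l\geq2}\frac{\varphi(l)}{l}\Log_{\lceil k/l\rceil}(p_l),
\]
where $\varphi$ is Euler's totient. The formulae of P\'olya theory~\cite[Chapter
I]{FS09} become
\begin{equation}\label{eq:polya}
\begin{aligned}
\MSet_{=k}&:\ \sum_{j=0}^kh_{k-j}\frac{x^j}{j!}, &\qquad
\MSet_{\geq k}&:\ \sum_{j=0}^{k-1}H_{k-j}\frac{x^j}{j!}+H_0\Exp_k(x),\\
\Cyc_{=k}&:\ \frac{x^k}{k}+\frac1k\sum_{l\mid k,\ l\geq2}\varphi(l)p_l^{k/l}, &
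\Cyc_{\geq k}&:\ \Log_k(x)+R .
\end{aligned}
\end{equation}

Fix $\xi$, and freeze the $p_l$ at their true values. Suppose that the resulting
coefficients are finite, as is the case when $\Lambda(\xi)<\infty$. We obtain a
system $Y=\Psi(Y)$ in $m$ unknowns, and we set $\psi(y)=\log\Psi(e^y)$. The
coordinates of $\psi$ are convex and non-decreasing, and $\psi(c(\xi))=c(\xi)$ when
$c(\xi)$ is finite. Upper solutions of such systems are also the basis
of~\cite{BLR15,BBD22}.

\begin{lemma}[Upper solutions]\label{lem:super}
If $y\in\mathbb R^m$ and $\psi(y)\leq y$, then $c(\xi)\leq y$. Further, let $c^s$ be
obtained from $c(\xi)$ by giving each object the additional weight
$e^{s\nd(\omega)}$, and suppose that $c^s$ is finite. Then $\psi(c^s)+s\one\leq c^s$
for $s\geq0$, and the reverse inequality holds for $s\leq0$.
\end{lemma}

\begin{proof}
Restricting to objects of bounded height only decreases the $p_l$. By induction on
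the height, the restricted generating functions are therefore at most $e^y$. For the
second claim, the additional weight multiplies each right-hand side by $e^s$. It
increases the $p_l$ if $s\geq0$, and decreases them if $s\leq0$.
\end{proof}

\section{Multi-parametric tuning}\label{sec:tuning}

\subsection{Tuning in polynomial time}
Given a target $\nu\in\mathbb Q^d$, a \emph{solution of the tuning problem} is a
point $\xi^*$ with $\Lambda(\xi^*)<\infty$ and $\EE_{\xi^*}N=\nu$. The objective
function of~\cite{BBD22} is
\[
g(\xi)=\Lambda(\xi)-\nu\cdot\xi .
\]
If $\xi^*$ is a solution and $\Lambda(\xi)<\infty$, the definition of relative
entropy gives
\begin{equation}\label{eq:kl}
\KL(\PP_{\xi^*}\,\|\,\PP_\xi)=g(\xi)-g(\xi^*).
\end{equation}
So all solutions minimise $g$ and define the same distribution, which we denote by
$\PP^*$.

\begin{theorem}[Polynomial-time tuning]\label{thm:main}
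There is a deterministic algorithm which takes a specification as in
Definition~\ref{def:spec}, a target $\nu\in\mathbb Q^d$ and a rational
$\varepsilon\in(0,1)$, all numbers other than the cardinality bounds being in
binary. It runs in polynomial time and does the following.
\begin{enumerate}
\item It decides whether the tuning problem has a solution.
\item If so, it returns $\xi\in\mathbb Q^d$, interior to the domain of convergence,
with
\[
g(\xi)-\min g=\KL(\PP^*\,\|\,\PP_\xi)\leq\varepsilon .
\]
\item If the input also contains a positive integer $V\geq\EE^*|\omega|^2$, in
binary, then in addition $\|\EE_\xi N-\nu\|_1\leq\varepsilon$.
\end{enumerate}
At the returned point, the values $c_i(\xi)$, and in the unlabelled case the values
$c_i(l\xi)$ for integers $l\geq1$, can be computed to $p$ digits in time polynomial
in the input length, $p$ and $\log l$.
\end{theorem}

By Pinsker's inequality, $\PP_\xi$ is within $\sqrt{\varepsilon/2}$ of $\PP^*$ in
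total variation. For integral $\nu$, the probability $\PP_\xi(N=\nu)$ is
proportional to $e^{-g(\xi)}$. Thus (b) also maximises the acceptance rate of
exact-parameter rejection sampling, up to a factor $e^{-\varepsilon}$.

\subsection{Existence of solutions}
Bendkowski, Bodini and Dovgal observe that the expected size of an unrooted tree
stays bounded up to the singularity, so that large targets cannot be reached. This
does not happen for the classes of Definition~\ref{def:spec}. In the language of
exponential families~\cite{Bar78}, they are \emph{steep}.

\begin{lemma}[Steepness]\label{lem:steep}
If $\Lambda(\xi)<\infty$ and $\EE_\xi|\omega|<\infty$, then
$\Lambda(\xi+s\one)<\infty$ for some $s>0$.
\end{lemma}

\begin{proof}
Write $c=c(\xi)$. By Lemma~\ref{lem:small}, the expected number $v_i$ of nodes in
$\CS C_i$ is finite. The map $\psi$ is smooth near $c$, since the arguments of
$\Log_k$ are smaller than $1$ there. Lemma~\ref{lem:super} gives
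$c-c^{-s}\geq\psi(c)-\psi(c^{-s})+s\one$ for $s>0$. Dividing by $s$ and letting
$s\to0$, we get $v\geq\psi'(c)v+\one$. Hence $y=c+\tau v$ satisfies $\psi(y)<y$ in
every coordinate, for small $\tau>0$. By Lemma~\ref{lem:super}, it now suffices to
show that the coefficients of the system at $\xi+s\one$ are finite for small $s>0$
and converge to those at $\xi$ as $s\downarrow0$. This is clear in the labelled
case.

In the unlabelled case, the compositions of $\CS C_a$ form the Parikh image of a
context-free language. They are therefore a finite union of sets
$b+\mathbb N\pi_1+\cdots+\mathbb N\pi_n$~\cite{Par66}. Convergence at $\xi$ forces
$\xi\cdot\pi<0$ for each non-zero period $\pi$. So there are $\alpha$ and $\beta>0$
with $\xi\cdot N(\omega)\leq\alpha-\beta|\omega|$ on $\CS C_a$. Let $q$ be the
largest value of $e^{\xi\cdot N(\omega)}$ on $\CS C_a$. For $0\leq s\leq\beta/2$ and
$l\geq2$ we obtain
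\[
p_l(\xi+s\one)\leq e^{ls\alpha/\beta}\sum_{\omega\in\CS C_a}
e^{l(1-s/\beta)\xi\cdot N(\omega)}\leq e^{ls\alpha/\beta}\,q^{\,l(1-s/\beta)-1}e^{c_a}.
\]
Each $p_l$ is thus finite and right-continuous in $s$. If $\CS C_a$ is an argument
of $K_{\geq k}$, then $q<1$, so for small $s$ the $p_l$ are dominated by a
decreasing geometric sequence. Dominated convergence then applies to $H_r$ and $R$.
\end{proof}

A \emph{flow} for $\nu$ is a vector $(f_r)\geq0$, indexed by the rules, such that
\begin{equation}\label{eq:flow}
\sum_rf_r\,\ell_r(\xi,c)=c_1-\nu\cdot\xi\qquad\text{identically in }(\xi,c).
\end{equation}
These are the usual conservation equations for rule counts in a grammar, see
e.g.~\cite{VSS05}. The norm bound below follows the principle of~\cite{SV14} that
interior targets have bounded dual solutions.

\begin{theorem}[Existence of a solution]\label{thm:exist}
The following conditions are equivalent.
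\begin{enumerate}
\item The tuning problem has a solution.
\item The target lies in the relative interior of the convex hull of
$\{N(\omega):\omega\in\CS C_1\}$.
\item There is a flow for $\nu$ with all $f_r>0$.
\end{enumerate}
When they hold, every solution is interior to the domain of convergence, and some
solution has moderate norm.
\end{theorem}

\begin{proof}
The mean of a distribution which charges every point of a set lies in the relative
interior of its convex hull. So (a) implies (b).

Assume (b). Average $f(\omega)$ over finitely many objects which together use every
rule. By~\eqref{eq:telescope}, this is a positive flow for some point $\mu$ of the
hull. For small $\tau>0$ we can write $\nu=\tau\mu+(1-\tau)\mu'$ with $\mu'$ in the
hull. Since $\mu'$ also has a flow, (c) follows.

Assume (c). Linear programming provides a positive flow of polynomial bit length.
Let $\Lambda(\xi)<\infty$, and evaluate all forms at $(\xi,c(\xi))$. Then
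$g(\xi)=\sum_r f_r\ell_r$. Each operator satisfies
$K_{=n}(\CS C_a)\geq e^{nc_a}/n!$ at the level of generating functions. Hence each
ordinary form is bounded below by a moderate constant. If $r$ and $r'$ are the
ordinary and extra rules of $K_{\geq k}$, we also have
$\ell_r+j\ell_{r'}\geq-\log(k+j)!$. Take $j=\lceil2f_{r'}/f_r\rceil$ and write
\[
f_r\ell_r+f_{r'}\ell_{r'}=(f_r-f_{r'}/j)\,\ell_r+(f_{r'}/j)(\ell_r+j\ell_{r'}).
\]
This expresses $g(\xi)$ as a combination of forms with moderate lower bounds. The
coefficients are positive and moderate, and so are their inverses.
By~\eqref{eq:start}, all the $\ell_r$ are therefore moderate on the set
$\{g\leq g(\xi_0)\}$.

For $\xi$ in this set, the linear system $\ell_r(\xi',c')=\ell_r(\xi,c(\xi))$ has
small integer coefficients. By Cramer's rule it has a solution $(\xi',c')$ of
moderate norm. Equations~\eqref{eq:telescope} and~\eqref{eq:flow} give
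\[
(\xi-\xi')\cdot N(\omega)=c_1(\xi)-c_1'=(\xi-\xi')\cdot\nu
\qquad\text{for all }\omega\in\CS C_1,
\]
so $g(\xi')=g(\xi)$. By lower semicontinuity, $g$ attains its minimum at a point
$\xi^*$ of moderate norm.

The inequality $g(\xi^*-s\one)\geq g(\xi^*)$ reads
$\EE_{\xi^*}e^{-s|\omega|}\geq e^{-s\|\nu\|_1}$. Letting $s\downarrow0$ gives
$\EE_{\xi^*}|\omega|\leq\|\nu\|_1$. By Lemma~\ref{lem:steep}, $\xi^*$ is an interior
point, so $\nabla g(\xi^*)=0$, which is (a). The same lemma shows that every
solution is interior.
\end{proof}

\begin{Remark}
Suppose that $\nu$ is the mean of some distribution on $\CS C_1$, but that (c)
fails. Then some union rule or extra rule vanishes in every flow, and linear
programming finds it. Every distribution with mean $\nu$ avoids this rule almost
surely. Deleting it, and repeating, leads to a subclass which carries all such
distributions and which can be tuned to $\nu$ by Theorem~\ref{thm:main}.
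\end{Remark}

\section{Complexity of convex optimisation}\label{sec:convex}

\subsection{From evaluation to tuning}
We use the ellipsoid method in the following form.

\begin{theorem}[{\cite[Section 4.3]{GLS88}}]\label{thm:gls}
Let $\CS K\subset\mathbb R^n$ be a compact convex set, given with a rational ball
inside it and a rational ball around it. Suppose that an oracle, on a rational point
$x$ and a rational $\eta>0$, correctly asserts either that
$\operatorname{dist}(x,\CS K)\leq\eta$ or that the ball of radius $\eta$ about $x$
is not contained in $\CS K$. Then, given a rational linear form $\lambda$ and a
rational $\eta>0$, one finds in deterministic oracle-polynomial time a rational $x$
with $\operatorname{dist}(x,\CS K)\leq\eta$ and
$\lambda(x)\leq\min_{\CS K}\lambda+\eta$.
\end{theorem}

In~\cite{GLS88} the value is compared with points at depth $\eta$ in $\CS K$.
Contracting $\CS K$ towards the inner ball gives the version above. Applied to an
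epigraph, the theorem minimises a convex function on a box in polynomial time,
provided that the function has a moderate Lipschitz constant and can be evaluated to
any precision in polynomial time.

Our oracle is allowed a small error in its argument as well as in its value. This
freedom spares us from deciding on which side of a singularity a point lies.

\begin{theorem}[Evaluation]\label{thm:oracle}
Given a specification, $\xi\in\mathbb Q^d$, and rationals $B\geq1$ and
$\delta\in(0,1)$, one can compute in polynomial time
$U\in\mathbb Q\cup\{\infty\}$ such that $\Lambda(\xi-\delta\one)\leq U+\delta$, and
such that $U\leq\Lambda(\xi)+\delta$ whenever $\Lambda(\xi)\leq B$.
\end{theorem}

We prove this in Sections~\ref{sec:labelled} and~\ref{sec:polya}. First we deduce
the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (a) is a linear program, by Theorem~\ref{thm:exist}. For (b), let
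\[
\CS K=\{(\xi,v):\ \|\xi\|_\infty\leq T,\ \Lambda(\xi)\leq v\leq B\}.
\]
By Theorem~\ref{thm:exist} and~\eqref{eq:start}, we can choose moderate $T$ and $B$
so that $\CS K$ contains $(\xi^*,\Lambda(\xi^*))$ for some solution $\xi^*$, as well
as the unit ball about $(\xi_0-\one,2D^2+1)$. The set $\CS K$ is compact and convex,
and Lemma~\ref{lem:small}(c) gives a moderate outer ball.

To answer a query $(\xi,v)$ with tolerance $\eta<1$, put $\delta=\eta/(4d+4)$.
Reject if $\|\xi\|_\infty>T-2\delta$ or $v>B-2\delta$. Otherwise compute $U$. If
$U\leq v+\delta$, then $(\xi-\delta\one,v+2\delta)\in\CS K$, and we accept. If
$U>v+\delta$, then $\Lambda(\xi)>v$, and we reject.

Now minimise $v-\nu\cdot\xi$ by Theorem~\ref{thm:gls}, with
$\eta=\varepsilon/(2+2\|\nu\|_1)$, obtaining $(\hat\xi,\hat v)$. Return
$\xi=\hat\xi-2\eta\one$. By monotonicity,
$\Lambda(\xi+\eta\one)\leq\hat v+\eta$. So $\xi$ is interior and
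$g(\xi)\leq\min g+2\eta(1+\|\nu\|_1)$. With~\eqref{eq:kl}, this proves (b).

For (c), put $s=\varepsilon/(8V)$. Apply (b) with accuracy $(s\varepsilon/16)^2$ to
obtain $\xi$, and return $\xi-s\one$. This shift increases $g$ by at most
$s\|\nu\|_1\leq\varepsilon/8$. For every $\zeta$ in the domain,
\[
\EE_{\zeta-s\one}N=\EE_\zeta\big[Ne^{-s|\omega|}\big]\big/\EE_\zeta\big[e^{-s|\omega|}\big].
\]
At $\zeta=\xi^*$ the numerator is within $sV$ of $\nu$ in the $1$-norm, and the
denominator is at least $1-s\|\nu\|_1\geq7/8$. As $\|\nu\|_1^2\leq V$, the ratio is
within $4sV=\varepsilon/2$ of $\nu$. The two integrands are bounded by $1/s$ and $1$,
and the total variation distance from $\PP_\xi$ to $\PP^*$ is at most
$s\varepsilon/16$. So passing from $\xi^*$ to $\xi$ changes the ratio by at most
$(8/s)(s\varepsilon/16)=\varepsilon/2$.

Finally, let $\xi$ be the returned point. The values $c_i(\xi)$ and
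$c_i(\xi+\eta\one)$ are moderate by Lemma~\ref{lem:small}(c). Convexity gives
\[
0\leq c_i(\xi)-c_i(\xi-\delta\one)\leq(\delta/\eta)\big(c_i(\xi+\eta\one)-c_i(\xi)\big).
\]
Hence Theorem~\ref{thm:oracle}, with $\CS C_i$ as the root, computes $c_i(\xi)$ to
any precision. In the unlabelled case the same argument applies at $l\xi$, because
$c_i(l\xi+\eta\one)\leq l\,c_i(\xi+\eta\one)$.
\end{proof}

\subsection{Finite systems}
Call a system $Y=\Psi(Y)$ \emph{explicit} if each $\Psi_i$ is a non-empty sum of
terms
\[
\alpha Y_aY_b,\qquad \alpha Y_a^j,\qquad \alpha\Exp_k(\alpha'Y_a),\qquad
\alpha\Log_k(\alpha'Y_a).
\]
Here $j\geq0$ and $k\geq1$ are in unary, and the constants have the form $re^b$,
with rationals $r>0$ and $b$ in binary. Such constants can be doubly exponentially
large or small. They can nevertheless be added and multiplied to any relative
precision in polynomial time.

\begin{lemma}[Least solutions]\label{lem:solve}
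Let $B\geq1$ and $0<8\eta\leq\sigma\leq1$ be rational. Let $\psi$ have convex
non-decreasing coordinates. Let $y^*\in[-B,\infty]^m$ lie below every
$y\in\mathbb R^m$ with $\psi(y)\leq y$, and assume that $\psi(y^*)\leq y^*$ if $y^*$
is finite. Suppose we are given an explicit system whose logarithmic form
$\tilde\psi$ satisfies
\[
\psi\leq\tilde\psi\ \text{ everywhere},\qquad
\tilde\psi(y)\leq\psi(y)+\eta\one\ \text{ for }y\geq y^* .
\]
There is a polynomial-time algorithm which either fails, or certifies that
$y^*\leq B\one$ and computes $y^*$ to within $9B\eta/\sigma$. It does not fail if
some $y\leq B\one$ satisfies $\psi(y)+\sigma\one\leq y$.
\end{lemma}

\begin{proof}
We first build a test with inputs $\beta\leq B\one$, $s\geq0$ and $\tau\in(0,1)$. It
either fails or returns $y\leq\beta$ with $\tilde\psi(y)+s\one\leq y$. It must not
fail if some $y$ with $-B\one\leq y\leq\beta$ satisfies
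$\tilde\psi(y)+(s+\tau)\one\leq y$.

For such a $y$, monotonicity shows that $y-\frac\tau2\one$ satisfies the same
inequality with $s+\tau/2$. At this point the arguments of $\Log_k$ are at most
$e^{-\tau/2}$. The arguments of $\Exp_k$ are moderate, because $\Exp_k(x)\geq e^x/2$
for $x\geq k$. So the point lies in a rational box below $\beta$, computable from
the data, on which these arguments are respectively at most $e^{-\tau/4}$ and
moderate. On this box, $\max_i(\tilde\psi_i(y)-y_i)$ is convex. Its Lipschitz
constant is moderate, since
\[
x\Exp_k'(x)\leq(x+k)\Exp_k(x),\qquad x\Log_k'(x)\leq k\Log_k(x)/(1-x).
\]
It can be evaluated in polynomial time: use the series for $x\leq1/2$, and otherwise
subtract the initial terms from $e^x$ or $-\log(1-x)$. Minimising it to within
$\tau/4$ gives the test.

Run the test with $\beta=B\one$, $s=\sigma/2$ and $\tau=\sigma/4$, and fail if it
fails. A point $y\leq B\one$ with $\psi(y)+\sigma\one\leq y$ lies above $y^*$, so it
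prevents failure. If the test returns $y^\circ$, then $y^*\leq y^\circ\leq B\one$.

Put $\lambda=4\eta/\sigma$ and $y'=(1-\lambda)y^*+\lambda y^\circ$. Convexity gives
$\psi(y')+2\eta\one\leq y'$. Hence $\tilde\psi(y')+\eta\one\leq y'$, while
$y'\leq y^*+(8B\eta/\sigma)\one$. Now take $s=0$ and $\tau=\eta$, and vary one
coordinate $\beta_i$, keeping the others equal to $B$. The test succeeds if
$\beta_i\geq y_i'$, and it fails if $\beta_i<y^*_i$. Bisection locates $y_i^*$ to
within $8B\eta/\sigma+\eta$.
\end{proof}

\subsection{Context-free and labelled specifications}\label{sec:labelled}
\begin{proof}[Proof of Theorem~\ref{thm:oracle} in the labelled case]
The system at $\xi-\delta\one$ is explicit. Apply Lemma~\ref{lem:solve} to it, with
$\tilde\psi=\psi$, the bound $B'=B+D(2+\|\xi\|_\infty)+1$, $\sigma=\delta/D$ and
$\eta=\sigma\delta/(9B')$. Return the first coordinate, or $\infty$ on failure. A
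finite answer is within $\delta$ of $\Lambda(\xi-\delta\one)$.

If $\Lambda(\xi)\leq B$, then Lemma~\ref{lem:small} gives
$c^\sigma(\xi-\delta\one)\leq c(\xi)+\delta\one\leq B'\one$. By
Lemma~\ref{lem:super}, this point prevents failure.
\end{proof}

\section{P\'olya structures}\label{sec:polya}
We now prove Theorem~\ref{thm:oracle} for unlabelled specifications. As
in~\cite{PSS12,BLR15}, the values at $z^l$ are obtained from large $l$ down to
$l=1$. We let the exponent vary continuously, so that only polynomially many
exponents need to be visited. Throughout this section, \emph{moderate} refers to the
input of Theorem~\ref{thm:oracle}.

\subsection{Ground states}
Let $u_i^{(h)}$ be the maximum of $\xi\cdot N(\omega)$ over the objects of $\CS C_i$
which use no extra rule and have at most $h$ nodes on each branch. Dynamic
programming computes $u=u^{(m)}$, and $\|u\|_\infty\leq D\|\xi\|_\infty$. Call
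$\ell_r(\xi,u)$ the \emph{cost} of the rule $r$.

Suppose that $\Lambda(\xi)<\infty$. Then $\xi\cdot N$ attains a maximum on each
class, and this maximum is negative on arguments of $K_{\geq k}$. Subtrees of a
maximiser are maximisers. So a maximiser with the fewest nodes uses no extra rule
and repeats no class along a branch. Thus $u_i$ is the true maximum, and all costs
are non-negative. We may therefore return $U=\infty$ if some cost is negative, and
we assume from now on that none is.

Let the \emph{rank} of $i$ be the least $h$ with $u_i^{(h)}=u_i$. Choose as the
\emph{ground rule} of $\CS C_i$ a rule which attains $u_i$ at that step. Since its
cost is non-negative, this cost is zero and its children have smaller rank. Hence
each class has exactly one object which uses only ground rules.

Put $\theta=\delta/(2D)$, and add $\theta$ to the cost of every other rule. Let
$\chi(\omega)$ count the uses of those other rules, and let $E(\omega)$ be the total
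cost of $\omega\in\CS C_i$. By~\eqref{eq:telescope},
\begin{equation}\label{eq:energy}
E(\omega)=u_i-\xi\cdot N(\omega)+\theta\chi(\omega)\geq\theta\chi(\omega),\qquad
\chi(\omega)\leq\nd(\omega)\leq D(\chi(\omega)+1).
\end{equation}
For the last bound, cut the $\chi(\omega)$ edges created by non-ground rules. Ranks
decrease along the remaining edges, so each piece has at most $(L+2)^m$ nodes.

For real $t\geq1$, define the values at \emph{level} $t$ by
\[
Y_i(t)=\sum_{\omega\in\CS C_i}e^{-tE(\omega)},\qquad y_i(t)=\log Y_i(t).
\]
They are non-increasing in $t$, and $Y_i(t)\geq1$. By Lemma~\ref{lem:small}(a),
\[
\Lambda(\xi-\delta\one)-\delta/2\leq u_1+y_1(1)\leq\Lambda(\xi).
\]
It therefore suffices to compute $y_1(1)$ to within $\delta/2$, with the right to
fail when $\Lambda(\xi)>B$.

The system $\psi^t$ at level $t$ is as follows. Atoms and $\CS E$ give $Y_i=1$, and
products give $Y_i=Y_aY_b$. A union with ground branch $a$ gives
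$Y_i=Y_a+e^{-t\gamma}Y_b$, where $\gamma$ is the cost of the other branch. An
operator gives $q^{-k}$ times the expression~\eqref{eq:polya}, with
\[
x=qY_a,\qquad p_l=q^lY_a(lt).
\]
Here $q=1$ for $K_{=k}$. For $K_{\geq k}$ we have $q=e^{-t\gamma}$, where
$\gamma\geq\theta$ is the cost of the extra rule, so that $1-q\geq\theta/2$.
Lemma~\ref{lem:super} applies to $\psi^t$, with the same proof.

Put $\sigma=\theta/D$ and $B'=B+2D(1+\|\xi\|_\infty)+1$. If $\Lambda(\xi)\leq B$,
then~\eqref{eq:energy} gives
\[
\sum_{\omega\in\CS C_i} e^{-tE(\omega)+\sigma\nd(\omega)}
\leq e^{\theta+c_i(\xi)-u_i}\leq e^{B'}.
\]
Consequently,
\begin{equation}\label{eq:slack}
\text{if }\Lambda(\xi)\leq B,\text{ then for each }t\geq1\text{ some }
y\leq B'\one\text{ satisfies }\psi^t(y)+\sigma\one\leq y .
\end{equation}

High levels are easy, whether or not $\Lambda(\xi)$ is finite.
By~\eqref{eq:energy} and Lemma~\ref{lem:small}(b), at most $e^{2D^2n}$ objects of a
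class have $\chi=n\geq1$. Therefore
\begin{equation}\label{eq:base}
1\leq Y_i(t)\leq1+2e^{-\theta t/2}\qquad\text{for }\theta t\geq4D^2 .
\end{equation}

\subsection{Solving one level}
Let $t_j=(4/3)^j$, and call $I_j=[t_j,t_{j+1})$ a \emph{block}.

\begin{Definition}[Tables]
A \emph{table of accuracy $\epsilon$} for $I_j$ gives, for each class $a$, a number
$M=e^\mu$ with $\mu\geq0$ rational, and a rational polynomial $P$, such that
\[
M\leq Y_a(t_{j-1})\leq2M,\qquad |Y_a(s)-MP(s)|\leq\epsilon M\quad\text{for }s\in I_j .
\]
\end{Definition}

Let $J$ satisfy $\theta t_{J-1}\geq4D^2$. By~\eqref{eq:base}, the \emph{trivial}
table $M=P=1$ has accuracy $2e^{-\theta t_{J-1}/2}$ for every block $I_j$ with
$j\geq J$.

\begin{lemma}[One level]\label{lem:level}
There is a moderate $\kappa_0$, independent of $J$, $t$ and $\epsilon$, with the
following property. Let $t\geq1$ be rational, and let
$2e^{-\theta t_{J-1}/2}\leq\epsilon\leq1/\kappa_0$. Suppose that tables of accuracy
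$\epsilon$ are given for all blocks meeting $[2t,\infty)$, and that they are trivial
from $I_J$ on. Then an algorithm either fails, or certifies that $y(t)\leq B'\one$
and computes $y(t)$ to within $\kappa_0\epsilon$. It does not fail if
$\Lambda(\xi)\leq B$. Its running time is polynomial in the input length, $J$,
$\log(1/\epsilon)$, and the lengths of $t$ and the tables.
\end{lemma}

\begin{proof}
Write $O^*(\cdot)$ for a bound with a computable moderate factor independent of $J$,
$t$ and $\epsilon$. We construct an explicit system $\tilde\psi\geq\psi^t$ with
$\tilde\psi\leq\psi^t+O^*(\epsilon)$ on $\{y\geq y(t)\}$. The claim then follows
from Lemma~\ref{lem:solve} and~\eqref{eq:slack}. Only the operators need attention,
so fix one, with argument $\CS C_a$.

Let $2t\in I_j$, and put $\bar t=t_{j-1}$, so that $t<\bar t\leq3t/2$. Let $M$ be
the number attached to $a$ in the table for $I_j$, and put $\bar x=qM$. Then
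$q\leq\bar x\leq qY_a(t)$. Since $Y_a$ is non-increasing, the tables give
approximations $\hat p_l$ with
\begin{equation}\label{eq:pl}
p_l\leq2q^{l-1}\bar x\leq2\bar x^l,\qquad
|\hat p_l-p_l|\leq2\epsilon q^{l-1}\bar x\leq2\epsilon\bar x^l\qquad(l\geq2).
\end{equation}
When using an individual $\hat p_l$, we first move it into any interval known to
contain $p_l$.

We shall approximate the coefficients in~\eqref{eq:polya} so that the sum of the
error bounds of its terms is $O^*(\epsilon)$ times its value, for all
$x\geq\bar x$. Adding each error bound to its approximate coefficient then gives
$\tilde\psi$.

\smallskip\noindent\textbf{Fixed cardinality.}
The recurrence $nh_n=\sum_{l=2}^np_lh_{n-l}$ computes the $h_n$. Comparing with the
series $(1-\bar xv)^{-2}$, and using $\partial h_n/\partial p_l=h_{n-l}/l$, we get
\begin{equation}\label{eq:hn}
h_n\leq(n+1)\bar x^n,\qquad|\hat h_n-h_n|\leq2\epsilon(n+1)^2\bar x^n .
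\end{equation}
Similarly, $p_l^{k/l}$ is known to within $k2^k\epsilon\bar x^k$. For $\MSet_{=k}$
and $\Cyc_{=k}$ the total error is thus $O^*(\epsilon)x^k$, while the value is at
least $x^k/k!$.

\smallskip
For the two remaining operators, $\bar x>B'+k$ would imply
$Y_i(t)\geq\Exp_k(\bar x)>e^{B'}$. By~\eqref{eq:slack}, we may fail in that case. So
we assume that $\bar x\leq2(B'+k)$.

\smallskip\noindent\textbf{Multisets.}
Let $S=\log H_0=\sum_{l\geq2}p_l/l$. By~\eqref{eq:pl}, $S$ is moderate, and replacing
$p_l$ by $\hat p_l$ changes it by $O^*(\epsilon)$. The terms with $lt\geq t_J$ have
$p_l\leq2q^l$ and $q^l\leq e^{-\theta t_J}\leq\epsilon$. They contribute
$O^*(\epsilon)$, and we drop them.

The other terms fall into at most $J$ blocks. Within a block, $l$ ranges over an
interval $[l_0,l_1]$ with $l_1\leq4l_0/3$. There a geometric series approximates
$1/l$, with relative error $\epsilon$, by a polynomial of degree
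$O(\log(1/\epsilon))$. The sum over the block thus reduces to the power sums
$T_i(n)=\sum_{0\leq l<n}l^iq^l$, where $i$ and $\log n$ are polynomially bounded.
These are computed to any polynomial number of digits, along the binary expansion of
$n$, from
\[
T_i(n+n')=T_i(n)+q^n\sum_{h=0}^i\binom ih n^{i-h}T_h(n').
\]
Hence we obtain $H_0$ with relative error $O^*(\epsilon)$.

Now let $1\leq r\leq k$. If $\bar x>1/e$, use $H_r=H_0-\sum_{n<r}h_n$. If
$\bar x\leq1/e$, truncate $H_r=\sum_{n\geq r}h_n$ after $O(k+\log(1/\epsilon))$
terms. By~\eqref{eq:hn}, the error is $O^*(\epsilon)\bar x^rH_0$ in both cases. This
suffices, because the value of $\MSet_{\geq k}$ is at least $H_0x^k/k!$.

\smallskip\noindent\textbf{Cycles.}
We need $R$ to within $O^*(\epsilon)\bar x^k$. Put $r=\lceil k/l\rceil$, and recall
that $\Log_r'(p)=p^{r-1}/(1-p)$. If $\bar x\leq1/e$, then~\eqref{eq:pl} shows that
the $l$-th term of $R$ is $O^*(\bar x^{lr})$ and is known to within
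$O^*(\epsilon)\bar x^{lr}$. As $lr\geq\max(k,l)$, it is enough to keep
$O(k+\log(1/\epsilon))$ terms.

Let $\bar x>1/e$. The table shows that $Y_i(\bar t)$ is finite, which forces
$q^{\bar t/t}Y_a(\bar t)<1$. Hence $p_l\leq p_2\leq q^{1/2}$, and
$\Log_r'\leq4/\theta$ on $[0,q^{1/2}]$. Write $p_l=\sum_\omega x_\omega^l$, where
$x_\omega=qe^{-tE(\omega)}\leq q$. The ground object has $x_\omega=q$. Since $p_2<1$,
every other object has $x_\omega^2\leq1/2$, and therefore
\[
0\leq p_l-q^l\leq2^{1-l/2}.
\]
There is exactly one cycle of each length on a single object. Applied to the ground
object, this gives
\[
R=\frac{q^k}{1-q}-\Log_k(q)+\sum_{l\geq2}\frac{\varphi(l)}{l}
\Big(\Log_{\lceil k/l\rceil}(p_l)-\Log_{\lceil k/l\rceil}(q^l)\Big).
\]
The $l$-th term is now $O^*(2^{-l/2})$, so $O(\log(1/\epsilon))$ terms suffice.
By~\eqref{eq:pl}, their errors add up to $O^*(\epsilon)$. Since $\bar x^k\geq e^{-k}$,
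this is the required bound.
\end{proof}

\subsection{Interpolation between levels}
\begin{proof}[Proof of Theorem~\ref{thm:oracle} in the unlabelled case]
Let $\kappa\geq2$ be a moderate integer, specified below, and put
$\epsilon_j=\delta\kappa^{-j}$. Take the least $J\geq2$ such that
\[
\theta t_{J-1}\geq4D^2\qquad\text{and}\qquad 2e^{-\theta t_{J-1}/2}\leq\epsilon_J .
\]
Since $t_J$ grows exponentially, $J$ is polynomially bounded. So is
$n=\lceil\log_2(1/\epsilon_J)\rceil$.

We construct a table of accuracy $\epsilon_j$ for $I_j$, for $j=J-1,\ldots,1$ in
turn. At stage $j$, apply Lemma~\ref{lem:level} with $\epsilon=\epsilon_{j+1}$ at the
level $t_{j-1}$, and at $n+1$ Chebyshev nodes of $I_j$ rounded to rationals. This is
possible because $2t_{j-1}>t_{j+1}$, so that only earlier tables are needed. If any
call fails, return $U=\infty$. This cannot happen when $\Lambda(\xi)\leq B$.

The call at $t_{j-1}$ provides $M$ with $M\leq Y_a(t_{j-1})\leq2M$. Since all
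$E(\omega)$ are non-negative, it also certifies that $Y_a(s)/M$ is analytic and
bounded by $2$ in the half-plane $\Re s>t_{j-1}$. The block has centre $7t_j/6$ and
half-length $t_j/6$, and its centre is at distance $5t_j/12$ from $t_{j-1}$. By
Cauchy's estimates, the Taylor polynomial of degree $n$ at the centre approximates
$Y_a/M$ on the block to within $2\sum_{i>n}(2/5)^i=O(\epsilon_J)$. The same
estimates show that rounding the nodes to $O(n)$ significant digits changes the
values by $O(\epsilon_J)$.

Let $P$ interpolate the computed values of $Y_a/M$, with its coefficients rounded to
polynomially many digits. These values have error $O(\kappa_0\epsilon_{j+1})$.
Interpolation at $n+1$ Chebyshev nodes has Lebesgue constant at most
$1+\frac2\pi\log(n+1)$~\cite[Chapter 15]{Tre13}. Hence
\[
\sup_{s\in I_j}|Y_a(s)/M-P(s)|\leq C\kappa_0\log(n+2)\,\epsilon_{j+1}
\]
for an absolute constant $C\geq1$. It remains to choose $\kappa$ with
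$\kappa\geq C\kappa_0\log(n+2)$. A moderate choice exists, because $n$ is polynomial
in the input length and $\log\kappa$. The new table then has accuracy $\epsilon_j$.

There are at most $J(n+2)$ calls, and all tables have polynomial length, so the
total time is polynomial. The last stage includes the level $t_0=1$. It gives
$y_1(1)$ to within $\epsilon_1\leq\delta/2$, and we return this value plus $u_1$.
\end{proof}

\section{Limits of efficient tuning}\label{sec:limits}
All specifications in this section are unlabelled. Powers with binary exponents are
written by repeated squaring. A positive integer coefficient stands for a class with
that many objects of size zero.

\subsection{Powersets}
The powerset has the generating function
$\PSet(\CS A)=\prod_{\omega\in\CS A}(1+z^{N(\omega)})$, and the objective $g$ is
still convex. When the counting sequence of $\CS A$ is bounded, powersets can even
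be sampled without an oracle~\cite{Pey26}. In general, however, tuning them allows
one to count. The reduction is in the spirit of the reduction from counting to
entropy maximisation in~\cite{SV14}.

\begin{theorem}[Hardness of tuning powersets]\label{thm:pset}
If $\PSet$ is allowed, it is $\#\mathrm P$-hard to find $\xi$ with
$g(\xi)\leq\min g+1$. This holds for non-recursive specifications with two atoms and
one $\PSet$ equation, even when the tuning problem is known to have a solution.
\end{theorem}

\begin{proof}
Given positive integers $a_1,\ldots,a_n,b$, it is $\#\mathrm P$-hard to compute the
number $Q$ of sets $S\subseteq\{1,\ldots,n\}$ with $a(S)=\sum_{i\in S}a_i\leq b$,
see~\cite{DF88}. Put $p=n+3$ and $h=p(2b+1)$. For an integer $M$ chosen below,
consider
\[
\CS A=\CS Z_1^h\prod_{i=1}^n\big(\CS E+\CS Z_2^{2pa_i}\big),\qquad
\CS C_1=\Big(\PSet(\CS A)\,(\CS E+\CS Z_1)^M(\CS E+\CS Z_2)^M\Big)^{M^2},
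\]
with the target $\nu=M^3(2/3,1/3)$. Then $g=M^2(Mg_0+\Pi)$, where
\[
g_0=\log(1+e^{\xi_1})-\tfrac23\xi_1+\log(1+e^{\xi_2})-\tfrac13\xi_2,\qquad
\Pi=\sum_S\log\big(1+e^{h\xi_1+2pa(S)\xi_2}\big).
\]
The function $g_0$ has its minimum at $\xi^\circ=(\log2,-\log2)$, with Hessian
$\frac29I$. The function $\Pi$ is convex, and its first and second partial
derivatives are bounded by $W=2^n(h+2p\sum_i a_i)^2$.

At $\xi^\circ$, the object of $\CS A$ indexed by $S$ has Boltzmann weight
$2^{p(2b+1-2a(S))}$. This is at least $2^p$ if $a(S)\leq b$, and at most $2^{-p}$
otherwise. Therefore
\[
|\partial_1\Pi(\xi^\circ)/h-Q|\leq2^{n-p}=1/8 .
\]

Take $M=CW^2$, with $C$ a large absolute constant. As $g_0$ is strongly convex near
$\xi^\circ$, the function $g$ has a minimiser $\xi^*=\xi^\circ+O(W/M)$. The class is
finite, so $\xi^*$ solves the tuning problem. Expanding the equation
$\nabla g(\xi^*)=0$ gives
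\[
\tfrac29M(\xi^\circ-\xi^*)=\nabla\Pi(\xi^\circ)+O(W^2/M).
\]
Near $\xi^\circ$ the function $g$ is $\Omega(M^3)$-strongly convex. So
$g(\xi)\leq\min g+1$ implies $\xi=\xi^*+O(M^{-3/2})$. For large $C$, the integer
nearest to $2M(\log2-\xi_1)/(9h)$ is then $Q$.
\end{proof}

We do not know the complexity of tuning powersets with a single parameter.

\subsection{Tuning precision}
The dependence on $\log V$ in Theorem~\ref{thm:main}(c) cannot be removed, even for
context-free specifications with one parameter.

\begin{proposition}[Precision of expectations]\label{prop:digits}
Let $M=2^n$, $\CS C_1=\CS E+\CS Z^M\Seq(\CS Z+\CS Z^2)$ and $\nu=1$. The
specification has length $O(n\log n)$, and $\log\EE^*|\omega|^2=O(M)$. Every rational
$z$, and every rational $\xi=\log z$, for which the expected size is finite and at
least $1/2$, has $\Omega(M)$ digits.
\end{proposition}

\begin{proof}
The generating function is $F=1+z^M/\Delta$, with $\Delta=1-z-z^2$. Its radius of
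convergence is $\rho=(\sqrt5-1)/2$. For $0<z<\rho$ the expected size is
\[
\frac{zF'}{F}=\frac{z^M}{F}\Big(\frac M\Delta+\frac{z+2z^2}{\Delta^2}\Big)
\leq\frac{(M+2)\rho^M}{\Delta^2}.
\]
If it is at least $1/2$, then $0<\rho-z\leq\Delta\leq e^{-\Omega(M)}$. A rational $z$
with denominator $b$ has $\Delta\geq b^{-2}$. A rational $\xi$ of height $b\geq2$ has
$|\xi-\log\rho|\geq b^{-C}$ for a constant $C$, by Baker's theorem~\cite[Theorem
3.1]{Bak75}. In both cases $\log b=\Omega(M)$.

For large $n$ the solution has $z>1/2$. Since $F\leq2/\Delta$, the displayed formula
gives $1\geq2^{-M-1}/\Delta$ at the solution. Hence the second moment is
$O(M^2/\Delta^3)=2^{O(M)}$.
\end{proof}

One might instead ask for a point close to $\xi^*$. This is the distinction between
weak and strong approximation studied by Etessami and Yannakakis~\cite{EY10}. The
problem PosSLP asks whether an integer given by a straight-line program is
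positive~\cite{ABKM09}. It is not known to be in $\mathrm{NP}$.

\begin{proposition}[Precision of the tuning vector]\label{prop:posslp}
For context-free specifications with two atoms and a unique solution $\xi^*$, it is
PosSLP-hard to find $\xi$ with $\|\xi-\xi^*\|_\infty\leq1/2$.
\end{proposition}

\begin{proof}
Write each gate of the program as a difference of two positive integers, so that its
output is $a'-b'$. Then PosSLP reduces to comparing the distinct positive integers
$a=2a'$ and $b=2b'+1$, which are computed from $1$ by additions and multiplications.
Put $Q=(5a+3)^2+(5b+3)^2$. The class
\[
\CS C_1=Q+\Seq\big(\CS Z(5a\,\CS U+\CS U^2)\big)+\Seq\big(\CS Z(5b\,\CS U+\CS E)\big)
\]
has a specification of polynomial length. The target $(1,1)$ is interior to the
convex hull of its compositions, which is two-dimensional. By
Theorem~\ref{thm:exist} and strict convexity, there is a unique solution $(z,u)$.

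Put $x=zu$, $\alpha=1-x(5a+u)$ and $\beta=1-x(5b+1/u)$. The generating function is
$F=Q+1/\alpha+1/\beta$. The two expectations are equal, so $\partial_uF=0$ at fixed
$x$. This gives $\alpha=u\beta$, and hence
\[
5x(b-a)=(u-1)(\beta+x+x/u).
\]
In particular, $\log u$ has the sign of $b-a$.

Suppose that $1/2\leq u\leq2$. Then $5x\leq\beta+3x$, so $\beta\geq2x$ and
$\alpha\geq x$. The definitions of $\alpha$ and $\beta$ now give
$1/\alpha\leq5a+3$ and $1/\beta\leq5b+3$. The expected number of atoms $\CS Z$ is
then less than $(\alpha^{-2}+\beta^{-2})/Q\leq1$, a contradiction. So
$|\log u|>\log2>1/2$, and an approximation to within $1/2$ reveals the sign of
$b-a$.
\end{proof}

\begin{thebibliography}{ABKM09}
\bibitem[ABKM09]{ABKM09} E.~Allender, P.~B\"urgisser, J.~Kjeldgaard-Pedersen and
P.~B.~Miltersen. On the complexity of numerical analysis. \emph{SIAM J. Comput.} 38
(2009).
\bibitem[Bak75]{Bak75} A.~Baker. \emph{Transcendental Number Theory}. Cambridge
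University Press, 1975.
\bibitem[Bar78]{Bar78} O.~Barndorff-Nielsen. \emph{Information and Exponential
Families in Statistical Theory}. Wiley, 1978.
\bibitem[BBD18]{BBD18} M.~Bendkowski, O.~Bodini and S.~Dovgal. Polynomial tuning of
multiparametric combinatorial samplers. \emph{ANALCO}, 2018.
\bibitem[BBD22]{BBD22} M.~Bendkowski, O.~Bodini and S.~Dovgal. Tuning as convex
optimisation: a polynomial tuner for multi-parametric combinatorial samplers.
\emph{Combin. Probab. Comput.} 31 (2022). arXiv:2002.12771.
\bibitem[BLR15]{BLR15} O.~Bodini, J.~Lumbroso and N.~Rolin. Analytic samplers and the
combinatorial rejection method. \emph{ANALCO}, 2015.
\bibitem[BP10]{BP10} O.~Bodini and Y.~Ponty. Multi-dimensional Boltzmann sampling of
languages. \emph{AofA}, 2010. arXiv:1002.0046.
\bibitem[DF88]{DF88} M.~Dyer and A.~Frieze. On the complexity of computing the volume
of a polyhedron. \emph{SIAM J. Comput.} 17 (1988).
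\bibitem[DFLS04]{DFLS04} P.~Duchon, P.~Flajolet, G.~Louchard and G.~Schaeffer.
Boltzmann samplers for the random generation of combinatorial structures.
\emph{Combin. Probab. Comput.} 13 (2004).
\bibitem[EM26]{EM26} C.~A.~Eriksen and D.~Merkle. CombOL: a library for practical
enumeration and Boltzmann sampling of combinatorial classes. arXiv:2605.04629, 2026.
\bibitem[ESY12]{ESY12} K.~Etessami, A.~Stewart and M.~Yannakakis. Polynomial time
algorithms for multi-type branching processes and stochastic context-free grammars.
\emph{STOC}, 2012.
\bibitem[EY10]{EY10} K.~Etessami and M.~Yannakakis. On the complexity of Nash
equilibria and other fixed points. \emph{SIAM J. Comput.} 39 (2010).
\bibitem[FFP07]{FFP07} P.~Flajolet, \'E.~Fusy and C.~Pivoteau. Boltzmann sampling of
unlabelled structures. \emph{ANALCO}, 2007.
\bibitem[FS09]{FS09} P.~Flajolet and R.~Sedgewick. \emph{Analytic Combinatorics}.
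Cambridge University Press, 2009.
\bibitem[GLS88]{GLS88} M.~Gr\"otschel, L.~Lov\'asz and A.~Schrijver. \emph{Geometric
Algorithms and Combinatorial Optimization}. Springer, 1988.
\bibitem[Par66]{Par66} R.~Parikh. On context-free languages. \emph{J. ACM} 13 (1966).
\bibitem[Pey26]{Pey26} J.~Peyen. Oracle-free Boltzmann sampling for powersets.
arXiv:2601.09508, 2026.
\bibitem[PS25]{PS25} C.~Pivoteau and B.~Salvy. Effective asymptotics of combinatorial
systems. arXiv:2508.20008, 2025.
\bibitem[PSS12]{PSS12} C.~Pivoteau, B.~Salvy and M.~Soria. Algorithms for
combinatorial structures: well-founded systems and Newton iterations. \emph{J.
Combin. Theory Ser. A} 119 (2012).
\bibitem[SV14]{SV14} M.~Singh and N.~K.~Vishnoi. Entropy, optimization and counting.
\emph{STOC}, 2014.
\bibitem[SV19]{SV19} D.~Straszak and N.~K.~Vishnoi. Maximum entropy distributions:
bit complexity and stability. \emph{COLT}, 2019.
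\bibitem[Tre13]{Tre13} L.~N.~Trefethen. \emph{Approximation Theory and Approximation
Practice}. SIAM, 2013.
\bibitem[VSS05]{VSS05} K.~N.~Verma, H.~Seidl and T.~Schwentick. On the complexity of
equational Horn clauses. \emph{CADE}, 2005.
\end{thebibliography}

\end{document}
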